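# Well-posedness of k-Wave models of nonlinear ultrasound and the sharp range of the power-law exponent

Claude

*Autonomous unpublished manuscript*

**Summary.** The k-Wave equations of nonlinear ultrasound contain a fractional absorption operator with a power-law exponent $y\in(1,3)$. In tissue, typically $y\le2$. Cox, Kaltenbacher, Nikolić, and Lucka constructed small solutions of a modified system for $y\ge2$. We prove that their system is locally well-posed for large data and every $y>1$, with or without viscosity, and for bounded measurable sound speed and nonlinearity parameter. For the unmodified equations in a heterogeneous medium, we prove well-posedness when $1<y\le2$. This range is sharp: for $2<y<3$, generic smooth data admit no solution. We also obtain strong convergence in the vanishing viscosity limit and, for constant background density, global solutions for small data.

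**Keywords:** ultrasound modeling, k-Wave, well-posedness, maximal regularity, fractional Laplacian

## 1 Introduction

The software package k-Wave simulates nonlinear ultrasound in absorbing tissue by means of a first-order system [21, 22]. Its unknowns are the particle velocity $\boldsymbol u=\boldsymbol d_t$, the pressure $p$, and the acoustic density $\rho=\rho_0\sigma$. With the optional viscosity $\mu\ge0$ introduced in [6], the system reads

$$
\begin{aligned}
&\text{(mo)}&&\rho_0\boldsymbol u_t+\nabla p-\mu\nabla(\nabla\cdot\boldsymbol u)=\boldsymbol f,\\
&\text{(ma)}&&\sigma_t+(1+2\sigma)\nabla\cdot\boldsymbol u+\boldsymbol u\cdot\nabla\ln\rho_0=0,\\
&\text{(pd)}&&p=c_0^2\rho_0\Big(\sigma+\frac B{2A}\sigma^2\Big)+c_0^2\,\boldsymbol d\cdot\nabla\rho_0+M_1\sigma_t+M_2\sigma .
\end{aligned}\tag{1.1}
$$

The background density $\rho_0$, the sound speed $c_0$, and the nonlinearity parameter $B/A$ depend on $x$. We work in a bounded smooth domain $\Omega\subset\mathbb R^d$, $d\ge2$, with $\boldsymbol u\cdot\nu=0$ on $\partial\Omega$ and initial values $\boldsymbol u_0,\boldsymbol d_0,\sigma_0$.

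Let $\Lambda$ be the square root of the Neumann Laplacian. The model behind k-Wave has $\mu=0$, $y\in(1,3)$, and

$$
\begin{aligned}
M_1\sigma&=m\Lambda^{y-2}(\rho_0\sigma),& m&=2\alpha_0c_0^{y+1},\\
M_2\sigma&=n\Lambda^{y-1}(\rho_0\sigma),& n&=-2\alpha_0c_0^{y+2}\tan(\pi y/2).
\end{aligned}\tag{1.2}
$$

Cox, Kaltenbacher, Nikolić, and Lucka [6] study the modified operators

$$
M_1=2\alpha_0\tau\,\mathcal A^{-1}\Lambda^y,\qquad M_2=2\alpha_0\eta\,\mathcal A^{-1}\Lambda^{y+1},\qquad\tau,\eta>0,\tag{1.3}
$$

where $\mathcal A=-\nabla\cdot(\rho_0^{-1}\nabla)$ with Neumann conditions.

### 1.1 A motivating example

Let $\rho_0$, $c_0$, and $\alpha_0$ be constant. Up to the mean value of $p$, (1.2) then has the form (1.3) with $\tau=c_0^{y+1}$ and $\eta=-c_0^{y+2}\tan(\pi y/2)$. A mode of the linearized inviscid system with wavenumber $k$ evolves like $e^{\lambda t}$, where

$$
\lambda^2+2\alpha_0\tau k^y\lambda+2\alpha_0\eta k^{y+1}+c_0^2k^2=0;
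$$

cf. [15, 21]. For $y>1$ and $k\to\infty$, the roots behave like $-2\alpha_0\tau k^y$ and $-(\eta/\tau)k$. If $\eta>0$, both branches are parabolic, of orders $y$ and $1$. In k-Wave, $\eta$ is positive for $1<y<2$, zero for $y=2$, and negative for $2<y<3$. We show that this sign also decides the solvability of the nonlinear problem.

### 1.2 Main contributions

The closest earlier work is [6]. Its Theorem 1 gives a solution of (1.1), (1.3) on a prescribed time interval if $\mu>0$, $2\le y\le3$, and $y>d-1$. It requires small data, small derivatives of $\rho_0$, and $c_0^2,B/A\in L^\infty\cap W^{1,3}$. Its Theorem 2 reaches $\mu=0$ if $y>d$ and both terms containing $\nabla\rho_0$ are dropped. Uniqueness is not addressed there. We prove the following.

- System (1.1), (1.3) has a unique local solution for **every $y>1$ and $\mu\ge0$**, and the solution depends analytically on the data. The data and $\nabla\rho_0$ may be large, and $c_0$ and $B/A$ need only be bounded. Small data yield solutions on any prescribed interval (Theorem 1).
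- The same holds for the **unmodified operators (1.2) with $1<y<2$** and Lipschitz $c_0,\alpha_0$. The inviscid endpoint $y=2$ is included for more regular data and coefficients (Theorem 1).
- Solutions converge strongly as $\mu\searrow0$, at the rate $O(\mu)$ if $y\ge2$ (Theorem 2).
- For constant $\rho_0$, small solutions of (1.1), (1.3) are global, and the density converges exponentially fast (Theorem 3).
- For **$2<y<3$**, the k-Wave system has no solution for generic smooth initial densities, even in a homogeneous medium (Theorem 4).

Our solution spaces differ from the energy spaces of [6]; Remark 1 compares the hypotheses. We do not treat discontinuous $c_0$ in (1.2). We also do not decide whether large solutions are global when $\rho_0$ is constant.

We are not aware of other well-posedness results for (1.1). First-order acoustic systems with viscous or memory damping are analyzed in [13, 17]. For the Westervelt equation, see [12, 19], and [18] for space-fractional damping.

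The parabolic character of structurally damped equations goes back to Chen and Triggiani [4], and the joint functional calculus is an established tool for mixed-order problems [8]. We borrow the separation of variables in Lemma 5 from Coifman and Meyer [5], and the passage from openness to local existence from Hamilton [11]. Section 5 uses weighted estimates in the spirit of Agmon and Nirenberg [1].

### Notation

We write $\mathrm I_tv=\int_0^tv$, $\|\cdot\|_q$ for the norm of $L^q=L^q(\Omega)$, and $L^r(X)=L^r(0,T;X)$. The mean value over $\Omega$ is $\Pi$, and $\Pi^\perp=I-\Pi$. Nonzero powers of $\Lambda$ vanish on constants. We set $D=\Lambda+\Pi$ and $\mathcal A_1=\mathcal A+\Pi$.

For $\ell\in\mathbb R$, $X^\ell$ is the space with norm $\|D^\ell\cdot\|_q$. These spaces form a complex interpolation scale, and $X^\ell=H^{\ell,q}(\Omega)$ for $0\le\ell\le1$ [20]. Hence Lipschitz functions are multipliers of $X^\ell$ for $|\ell|\le1$. For Lipschitz $\rho_0>0$, the map $\mathcal A_1:X^\ell\to X^{\ell-2}$ is an isomorphism for $\ell=2$ [9, Section 2.4]. By duality and interpolation, this holds for all $0\le\ell\le2$.

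The weak divergence $\operatorname{div}:(L^q)^d\to X^{-1}$ is defined by $\langle\operatorname{div}\boldsymbol v,\varphi\rangle=-\int_\Omega\boldsymbol v\cdot\nabla\varphi$.

## 2 Existence and uniqueness of solutions

Put $\gamma=\min\{y-1,1\}$. We fix $s\in(0,1]$ and $q,r\in(1,\infty)$ such that

$$
\frac d{q\gamma}<\beta:=1-\frac1r<\min\Big\{s,\,1-\frac1y\Big\}.\tag{2.1}
$$

For any $y>1$ and any $s$, this holds with $r$ close to $1$ and $q$ large. Note that $q>2$ and $\beta<\gamma$. The solution spaces are $\mathbb X=L^r(L^q)$ and

$$
X_{\boldsymbol u}=\{\boldsymbol u\in\mathbb X^d:\ \nabla\cdot\boldsymbol u\in\mathbb X,\ \boldsymbol u\cdot\nu=0\},\qquad X_\sigma=W^{1,r}(L^q)\cap L^r(X^\gamma).
$$

Fix $s_0\in(d/q,\beta\gamma)$. The trace theorem [2, Theorem III.4.10.2] and Sobolev's embedding give

$$
X_\sigma\hookrightarrow C([0,T];(L^q,X^\gamma)_{\beta,r})\hookrightarrow C([0,T];X^{s_0})\hookrightarrow C([0,T]\times\overline\Omega).\tag{2.2}
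$$

**Assumptions on data.** Throughout, $\rho_0$ is Lipschitz and positive on $\overline\Omega$, $c_0^2,B/A\in L^\infty$, and

$$
\sigma_0\in X^s,\quad\min_{\overline\Omega}(1+2\sigma_0)>0,\quad\boldsymbol u_0,\boldsymbol d_0\in L^q,\quad\boldsymbol f\in L^1_{\rm loc}([0,\infty);L^q).
$$

For example, any Hölder continuous $\sigma_0>-\frac12$ and any bounded $\boldsymbol u_0,\boldsymbol d_0,\boldsymbol f$ are admissible for suitable exponents. We consider three cases.

- **(M)** The operators are (1.3), with $y>1$, $\mu\ge0$, and constants $\alpha_0,\tau,\eta>0$.
- **(K)** The operators are (1.2), with $1<y<2$ and $\mu\ge0$. The functions $c_0,\alpha_0$ are Lipschitz and positive on $\overline\Omega$.
- **(K₂)** The operators are (1.2), with $y=2$, $\mu=0$, and $c_0,\alpha_0$ as in (K). In addition, $B/A\in W^{1,\infty}$, $\rho_0\in W^{2,\infty}$, and $s=1$. The space $L^q$ is replaced by $W^{1,q}$ in the assumptions on $\boldsymbol u_0,\boldsymbol d_0,\boldsymbol f$, and $\boldsymbol u_0\cdot\nu=\boldsymbol f\cdot\nu=0$.

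We fix $\mu_0>0$ and let $\mu\le\mu_0$. The constants in the linear estimates below do not depend on $\mu$.

**Definition 1.** A *solution on $[0,T]$* is a triple $(\boldsymbol u,\sigma,P)\in X_{\boldsymbol u}\times X_\sigma\times\mathbb X$, where $P$ stands for $\mathrm I_tp$, with the following properties:

- $\sigma(0)=\sigma_0$, $1+2\sigma>0$ on $[0,T]\times\overline\Omega$, and (ma) holds almost everywhere;
- $\rho_0(\boldsymbol u-\boldsymbol u_0)+\nabla(P-\mu\mathrm I_t\nabla\cdot\boldsymbol u)=\mathrm I_t\boldsymbol f$ in the sense of distributions;
- (pd) holds after integration in time, with $\boldsymbol d=\boldsymbol d_0+\mathrm I_t\boldsymbol u$.

In case (M) we follow [6]: the last equation is understood after applying $\mathcal A$, as an identity in $L^r(X^{-y-1})$, and we normalize $\Pi P=0$.

### 2.1 Reduction to two scalar unknowns

Let $\theta=\nabla\cdot\boldsymbol u$ and $U=(\theta,\sigma)\in\mathbb U:=\mathbb X\times X_\sigma$. Define

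$$
\boldsymbol u^*=\boldsymbol u_0+\rho_0^{-1}\mathrm I_t\boldsymbol f,\qquad
\boldsymbol u^\flat=\boldsymbol u^*+\rho_0^{-1}\nabla\mathcal A_1^{-1}\operatorname{div}\boldsymbol u^*,\qquad
K\theta=-\rho_0^{-2}\nabla\rho_0\cdot\nabla\mathcal A_1^{-1}\theta .
$$

The operator $K$ is compact on $L^q$. In case (K₂), it maps $L^q$ boundedly into $X^1$. We also need the following operators.

| | $E$ | $E_2$ | $E_3$ | $E_4$ |
|---|---|---|---|---|
| (M) | $I$ | $D^{-2}\mathcal A$ | $2\alpha_0\tau\Pi^\perp$ | $2\alpha_0\eta\Pi^\perp$ |
| (K), (K₂) | $D^2\mathcal A_1^{-1}$ | $\Pi^\perp$ | $\Pi^\perp D^{2-y}M_1$ | $\Pi^\perp D^{1-y}M_2$ |

Set

$$
\mathcal L_\mu U=E\theta+\mu D^2E_2\mathrm I_t\theta-D^yE_3\mathrm I_t\sigma_t-D^{y+1}E_4\mathrm I_t\sigma .
$$

Further, let $\kappa_1=c_0^2\rho_0$, $\kappa_2=\kappa_1B/(2A)$, and

$$
F_0=-\boldsymbol u^\flat\cdot\nabla\ln\rho_0,\qquad N_0=c_0^2(\boldsymbol d_0+\mathrm I_t\boldsymbol u^\flat)\cdot\nabla\rho_0,\qquad G=D^{-1}E\operatorname{div}\boldsymbol u^* .
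$$

Let $\mathbb Y=W^{1,r}(L^q)$, intersected with $L^r(X^1)$ in case (K₂). Then

$$
\mathfrak d=(F_0,N_0,G,\sigma_0)\in\mathbb D:=\mathbb X\times\mathbb Y\times W^{1,1}(L^q)\times X^s
$$

is a bounded linear function of $(\boldsymbol u_0,\boldsymbol d_0,\sigma_0,\boldsymbol f)$.

**Lemma 1.** *Solutions on $[0,T]$ correspond bijectively to those $U\in\mathbb U$ with $1+2\sigma>0$ that satisfy*

$$
\begin{aligned}
&\sigma_t+(1+2\sigma)\theta+K\theta=F_0,\qquad\sigma(0)=\sigma_0,\\
&\mathcal L_\mu U=D^2E_2\mathrm I_t\big[\kappa_1(\sigma+\mathrm I_tK\theta)+\kappa_2\sigma^2+N_0\big]+DG .
\end{aligned}\tag{2.3}
$$

*The correspondence is given by*

$$
\boldsymbol u=\boldsymbol u^\flat-\rho_0^{-1}\nabla\mathcal A_1^{-1}\theta,\qquad\Pi^\perp P=\mathcal A_1^{-1}(\theta-\operatorname{div}\boldsymbol u^*)+\mu\mathrm I_t\theta .\tag{2.4}
$$

*Proof.* Given a solution, put $\pi=P-\mu\mathrm I_t\theta$. Then $\boldsymbol u=\boldsymbol u^*-\rho_0^{-1}\nabla\pi$, so $\pi\in L^r(X^1)$. The boundary condition means $\operatorname{div}\boldsymbol u=\theta$. Hence $\Pi\theta=0$ and $\mathcal A\pi=\theta-\operatorname{div}\boldsymbol u^*$, which gives (2.4). Inserting (2.4) into (ma) gives the first equation in (2.3). The second is the time-integrated equation (pd) after applying $\mathcal A$ in case (M), or $\Lambda^2$ in the other cases.

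Conversely, applying $\Pi$ to the second equation in (2.3) gives $\Pi\theta=0$. Thus $\boldsymbol u$ defined by (2.4) satisfies $\operatorname{div}\boldsymbol u=\theta$, and all steps can be reversed. The mean $\Pi P$ is fixed by the normalization in case (M), and by (pd) otherwise. ∎

**Lemma 2.** *On $L^q$, each of $E^{-1},E_2,E_3,E_4$ is the sum of a compact operator and multiplication by a positive continuous function, except that $E_4=0$ in case (K₂). The operators $E_2$ and $E_4$ are bounded on $X^\ell$ for $0\le\ell\le1$. In cases (M) and (K),*

$$
\|v\|_{X^\gamma}\lesssim\|E_4v\|_{X^\gamma}+\|v\|_q\tag{2.5}
$$

*whenever the right-hand side is finite.*

*Proof.* We have $\mathcal AD^{-2}=\rho_0^{-1}\Pi^\perp-\nabla\rho_0^{-1}\cdot\nabla D^{-2}$, which is $\rho_0^{-1}$ plus a compact operator for every Lebesgue exponent. This identity and its adjoint handle $E^{-1}$ and $E_2$.

The appendix shows that $D^\ell bD^{-\ell}-b$ is compact for Lipschitz $b$ and $|\ell|<1$. So in case (K), the operators $E_3-m\rho_0$ and $E_4-n\rho_0$ are compact. In the other cases, the claim for $E_3$ and $E_4$ is immediate. Boundedness on $X^\ell$ follows from the mapping properties of $\mathcal A$ and of Lipschitz multipliers.

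Estimate (2.5) is clear in case (M). In case (K), $\gamma=y-1$ and

$$
n\Lambda^\gamma(\rho_0v)=D^\gamma E_4v+\Pi M_2v,\qquad|\Pi M_2v|\lesssim\|M_2v\|_{X^{-\gamma}}\lesssim\|v\|_q .
$$

Dividing by $n$ bounds $\rho_0v$, and hence $v$, in $X^\gamma$. ∎

### 2.2 Inversion of the principal part

Fix $k_0>0$ below the spectrum of $D$. For small $\phi>0$, let

$$
\Sigma=\{\lambda\ne0:|\arg\lambda|<\tfrac\pi2+\phi\},\qquad S=\{k:|\arg k|<\phi,\ |k|>k_0\}.
$$

For $\omega\ge0$, put $\|v\|_\omega=\|e^{-\omega t}v\|_{\mathbb X}$. We use two standard facts.

**(F1)** The operator $D^2-k_0^2$ has a bounded $H^\infty$-calculus of angle zero on $L^q$. For large shifts of $-\Delta_N$ this is contained in [7], and it persists under bounded perturbations that preserve sectoriality and invertibility. The time derivative has a bounded calculus of angle $\pi/2$. By the joint calculus theorem [14, 16], every bounded holomorphic $\psi$ on $\Sigma\times S$ therefore defines a causal operator $\operatorname{Op}(\psi)$ with Laplace symbol $\psi(\lambda,D)$. The map $\operatorname{Op}$ is multiplicative, and

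$$
\|\operatorname{Op}(\psi)v\|_\omega\le C\sup|\psi|\,\|v\|_\omega ,
$$

with $C$ independent of $\omega$ and $T$.

**(F2)** Let $\Psi$ be an operator-valued holomorphic function on $\Sigma$ with $\|\Psi(\lambda)\|\lesssim|\lambda|^{-\ell}$, $\ell>0$. Deforming the inversion contour shows that $\Psi$ is the Laplace transform of a kernel of norm $O(t^{\ell-1})$; cf. [3, Section 2.6]. Convolution with this kernel has norm $O(\omega^{-\ell})$ with respect to $\|\cdot\|_\omega$.

The four terms of $\mathcal L_\mu$ lead to the symbols

$$
w_1=\lambda,\quad w_2=\mu k^2,\quad w_3=k^y,\quad w_4=\frac{k^{y+1}}\lambda,\qquad w=\sum_{i=1}^4w_i,\qquad\psi_i=\frac{w_i}w .
$$

In case (K₂), we set $w_4=0$.

**Lemma 3.** *Let $Q\subset(0,\infty)^4$ be compact. If $\phi$ is small enough, then*

$$
\Big|\sum_iz_iw_i\Big|\gtrsim\sum_i|w_i|\qquad\text{on }\Sigma\times S,\text{ uniformly in }\boldsymbol z\in Q\text{ and }\mu .
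$$

*Proof.* First let $\operatorname{Re}\lambda\ge0$ and let $k>k_0$ be real. Write $Z=|\sum_iz_iw_i|$. All $w_i$ have nonnegative real part, so $w_2+w_3\lesssim Z$. Since $y>1$, we have $|w_1w_4|\le k^{y+1}\lesssim w_3^2$. Thus the smaller of $|w_1|$ and $|w_4|$ is $O(Z)$. By the triangle inequality, so is the larger.

A general $(\lambda,k)$ is carried to such a point by rotations through angles at most $\phi$. This changes each $w_i$ by at most $(y+2)\phi|w_i|$. ∎

Lemma 3 and Young's inequality give

$$
\Big|\frac{\psi_4}{k^s}\Big|\lesssim|\lambda|^{-s},\qquad\Big|\frac{k^2}{\lambda w}\Big|\lesssim|\lambda|^{-\gamma},\qquad\Big|\frac kw\Big|\lesssim|\lambda|^{-(1-1/y)} .\tag{2.6}
$$

The first bound uses $|\psi_4|\lesssim\min\{1,|k/\lambda|\}$. The second uses $|\lambda w|\gtrsim|\lambda|^\gamma|k|^{y+1-\gamma}$ and $y+1-\gamma\ge2$. All three exponents exceed $\beta$. By (F2), **the three kernels belong to $L^r(0,T)$**.

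Let $\epsilon=1/(2y+2)$. Denote by $\mathcal S$ the algebra of bounded holomorphic $\psi$ on $\Sigma\times S$ for which there is a constant $\psi_\infty$ with

$$
\|\psi\|_{\mathcal S}:=\sup|\psi|+\sup|k|^{-1/2}|\lambda|^{\epsilon}|\psi-\psi_\infty|<\infty .
$$

If $\psi\in\mathcal S$ and $|\psi|\ge c>0$, then $\|1/\psi\|_{\mathcal S}\le c^{-1}+c^{-2}\|\psi\|_{\mathcal S}$. For $i\ge2$, we have $|\psi_i|\lesssim\min\{1,|k|^{y+1}/|\lambda|\}$. Hence all $\psi_i$ are bounded in $\mathcal S$ uniformly in $\mu$, and $(\psi_i)_\infty=0$ for $i\ge2$.

We call a causal operator on $\mathbb X$ *negligible* if its norm with respect to $\|\cdot\|_\omega$ tends to zero as $\omega\to\infty$, uniformly in $\mu$.

**Lemma 4.** *Let $\psi$ be bounded in $\mathcal S$ uniformly in $\mu$.*

1. *For $b\in C([0,T]\times\overline\Omega)$, the commutator $[\operatorname{Op}(\psi),b]$ is negligible.*
2. *If $\psi_\infty=0$ and $R$ is compact on $L^q$, then $\operatorname{Op}(\psi)R$ is negligible.*

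*Proof.* See the appendix. ∎

**Lemma 5.** *Let $b_1,\dots,b_4\in C([0,T]\times\overline\Omega)$ be positive. Let $\mathcal N$ differ from $\sum_i\operatorname{Op}(\psi_i)\,b_i$ by a negligible operator. Then $\mathcal N$ has a causal inverse on $\mathbb X$, which is bounded uniformly in $\mu$ and in all large $\omega$.*

*Proof.* Choose a cube $Q\subset(0,\infty)^4$ whose interior contains the range of $\boldsymbol b=(b_i)$. By Lemma 3, $\Psi(\boldsymbol z)=(\sum_iz_i\psi_i)^{-1}$ and each of its $\boldsymbol z$-derivatives are bounded in $\mathcal S$, uniformly in $\boldsymbol z\in Q$ and $\mu$. We multiply by a cutoff and expand in a Fourier series on $Q$. On the range of $\boldsymbol b$, this gives

$$
\Psi(\boldsymbol z)=\sum_{j\in\mathbb Z^4}e_j(\boldsymbol z)\Psi_j,\qquad|e_j|=1,\qquad\|\Psi_j\|_{\mathcal S}\lesssim(1+|j|)^{-5}.
$$

Put $\mathcal R=\sum_je_j(\boldsymbol b)\operatorname{Op}(\Psi_j)$. By Lemma 4 and dominated convergence, both $\mathcal R\mathcal N$ and $\mathcal N\mathcal R$ differ by negligible operators from

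$$
\sum_{i,j}b_i\,e_j(\boldsymbol b)\operatorname{Op}(\psi_i\Psi_j).
$$

We claim that this operator is the identity. For $v\in\mathbb X$, the series $\sum_{i,j}|\operatorname{Op}(\psi_i\Psi_j)v|$ converges almost everywhere. For each fixed $\boldsymbol z$ in the range of $\boldsymbol b$,

$$
\sum_{i,j}z_ie_j(\boldsymbol z)\operatorname{Op}(\psi_i\Psi_j)v=v\quad\text{almost everywhere}.
$$

Using a countable dense set of $\boldsymbol z$ and continuity, we can choose the exceptional set independently of $\boldsymbol z$. We may therefore insert $\boldsymbol z=\boldsymbol b(t,x)$, which proves the claim. For large $\omega$, Neumann series now invert $\mathcal R\mathcal N$ and $\mathcal N\mathcal R$. ∎

### 2.3 Estimates for the linearized problem

We first consider the problem

$$
\sigma_t+a\theta+K\theta=F,\qquad\mathcal L_\mu U=D^2E_2\mathrm I_t(N+\mu J)+DG,\qquad\sigma(0)=\sigma_0 .\tag{2.7}
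$$

The term $J\in\mathbb X$ is needed only in Section 3. We use the weighted norms

$$
\|U\|_{\mathbb U,\omega}=\|\theta\|_\omega+\|\sigma_t\|_\omega+\|D^\gamma\sigma\|_\omega,\qquad\|N\|_{\mathbb Y,\omega}=\|N\|_\omega+\|N_t\|_\omega ,
$$

and add $\|DN\|_\omega$ to the latter in case (K₂). We also put $[J]_\mu=\|\operatorname{Op}(\psi_2)E_2J\|_{\mathbb X}+\mu\|J\|_{\mathbb X}$.

**Proposition 1.** *Let $a\in C([0,T]\times\overline\Omega)$ be positive and let $(F,N,G,\sigma_0)\in\mathbb D$. Then (2.7) has a unique solution $U\in\mathbb U$. For all large $\omega$,*

$$
\|U\|_{\mathbb U,\omega}\le C\Big(\|F\|_\omega+\omega^{-\gamma}\|N\|_{\mathbb Y,\omega}+\|N(0)\|_q+\|G\|_{W^{1,1}(L^q)}+\|\sigma_0\|_{X^s}+[J]_\mu\Big),\tag{2.8}
$$

*with $C$ independent of $\omega$ and $\mu$. The same holds on each $(0,T')$, $T'\le T$, with the same constants.*

*Proof.* **Solving for $\theta$.** Put $\xi=E\theta$. We apply $\operatorname{Op}(\psi_1)$ to the second equation in (2.7). This gives an equivalent equation, because $1/\psi_1$ is the symbol of a polynomial in $\mathrm I_t$ and powers of $D$. Since $\mathrm I_t\sigma=t\sigma_0+\mathrm I_t^2\sigma_t$, the result is

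$$
\operatorname{Op}(\psi_1)\xi+\operatorname{Op}(\psi_2)E_2\theta-\sum_{i=3}^4\operatorname{Op}(\psi_i)E_i\sigma_t=\operatorname{Op}(\psi_2)E_2J+Z .\tag{2.9}
$$

Here $Z$ has the Laplace transform

$$
\psi_4E_4\sigma_0+\frac{k^2}{\lambda w}E_2\big(N(0)+\widehat{N_t}\big)+\frac kw\big(G(0)+\widehat{G_t}\big),
$$

with $D$ in place of $k$, and with $N_t,G_t$ extended by zero. By (2.6), (F2), and Young's inequality, $\|Z\|_\omega$ is bounded by the right-hand side of (2.8).

We insert $\theta=E^{-1}\xi$ and $\sigma_t=F-(a+K)E^{-1}\xi$ into (2.9). The operator acting on $\xi$ is

$$
\mathcal N=\operatorname{Op}(\psi_1)+\operatorname{Op}(\psi_2)E_2E^{-1}+\sum_{i=3}^4\operatorname{Op}(\psi_i)E_i(a+K)E^{-1}.
$$

Expand the products by means of Lemma 2. Every term with a compact factor has the form $\operatorname{Op}(\psi_i)\,bRR'$, where $i\ge2$, $b$ is continuous, $R$ is compact on $L^q$, and $R'$ is bounded uniformly in $\omega$. Such a term is negligible by the two parts of Lemma 4. Thus Lemma 5 applies. It yields unique $\theta,\sigma_t\in\mathbb X$, with the bound (2.8). They are real by uniqueness.

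**Spatial regularity in cases (M) and (K).** Let $\varsigma=D^\gamma E_4\sigma$. Applying $D^{\gamma-y-1}$ to the second equation in (2.7) gives $\mathrm I_t\varsigma=\Xi+\mathrm I_tY$, where

$$
\Xi=D^{\gamma-y-1}(\xi-DG),\qquad Y=D^{\gamma+1-y}E_2(\mu\theta-\mu J-N)-D^{\gamma-1}E_3\sigma_t .
$$

Since $\gamma\le y-1$ and $\gamma\le1$, both $D\Xi$ and $Y$ belong to $\mathbb X$. We split $1=\frac\lambda{\lambda+k}+\frac k{\lambda+k}$. In the first part we use $\varsigma=\varsigma(0)+\mathrm I_t\varsigma_t$, and in the second the identity just obtained. This gives

$$
\begin{aligned}
D^\gamma E_4\sigma={}&D^\gamma e^{-tD}E_4\sigma_0+\operatorname{Op}\Big(\frac{k^\gamma}{\lambda+k}\Big)E_4\sigma_t\\
&+\operatorname{Op}\Big(\frac\lambda{\lambda+k}\Big)D\Xi+\operatorname{Op}\Big(\frac k{\lambda+k}\Big)Y .
\end{aligned}\tag{2.10}
$$

The first term is $O(t^{s-1}\|\sigma_0\|_{X^s})$ in $L^q$, and the three symbols are bounded. Moreover, $\|N\|_\omega\lesssim\|N(0)\|_q+\omega^{-1}\|N_t\|_\omega$. Together with (2.5), this proves (2.8).

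**Spatial regularity in case (K₂).** Here the second equation in (2.7) reads

$$
\Pi^\perp\big[m\rho_0(\sigma-\sigma_0)+\mathrm I_tN\big]=D^{-2}\xi-D^{-1}G\in L^r(X^1).
$$

The mean of the bracket is controlled by $\sigma_t$ and $\mathrm I_tN$. Since $\|D\,\mathrm I_tN\|_\omega\le\omega^{-1}\|DN\|_\omega$ and $1/(m\rho_0)$ is Lipschitz, (2.8) follows.

All operators used above are causal, so their norms do not increase on shorter intervals. ∎

The linearization of (2.3) at $\bar U=(\bar\theta,\bar\sigma)$ is obtained from (2.7) by taking $a=1+2\bar\sigma$ and adding to $F$ and $N$ the terms

$$
F_U=-2\bar\theta\sigma,\qquad N_U=\kappa_1(\sigma+\mathrm I_tK\theta)+2\kappa_2\bar\sigma\sigma .
$$

**Proposition 2.** *Let $\bar U\in\mathbb U$ with $1+2\bar\sigma>0$. For $\mathfrak d=(F,N,G,\sigma_0)\in\mathbb D$ and $J\in\mathbb X$, the linearized problem has a unique solution $U=\mathcal T^\mu_{\bar U}(\mathfrak d,J)\in\mathbb U$. It satisfies*

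$$
\|U\|_{\mathbb U}\le C\big(\|\mathfrak d\|_{\mathbb D}+[J]_\mu\big),
$$

*with $C$ independent of $\mu$.*

*Proof.* Let $U\in\mathbb U$ with $\sigma(0)=0$. Then $\sigma=e^{-tD^\gamma}*(\sigma_t+D^\gamma\sigma)$, and $\|e^{-tD^\gamma}\|_{L^q\to X^{s_0}}\lesssim t^{-s_0/\gamma}$. Hölder's inequality gives

$$
\sup_te^{-\omega t}\|\sigma(t)\|_\infty\lesssim\omega^{-(\beta-s_0/\gamma)}\|U\|_{\mathbb U,\omega}.
$$

By the product rule, it follows that

$$
\|F_U\|_\omega\lesssim\omega^{-(\beta-s_0/\gamma)}\|U\|_{\mathbb U,\omega},\qquad\|N_U\|_{\mathbb Y,\omega}\lesssim\|U\|_{\mathbb U,\omega},\qquad N_U(0)=0 .
$$

Consider the affine map sending $U$ to the solution of (2.7) with sources $F+F_U$ and $N+N_U$. By (2.8), for large $\omega$ it has Lipschitz constant at most $\frac12$ on $\{U\in\mathbb U:\sigma(0)=\sigma_0\}$. Iterating it from the solution of (2.7) gives the fixed point and the bound. ∎

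### 2.4 Solving the nonlinear problem

We now study (2.3) for arbitrary $\mathfrak d\in\mathbb D$, always requiring $1+2\sigma>0$.

**Uniqueness.** The nonlinearity is quadratic. So the difference of two solutions solves the linearized problem at their midpoint, with zero data. It vanishes by Proposition 2.

**Perturbation of a solution.** Let $\bar U$ solve (2.3) on $[0,T]$ with data $\bar{\mathfrak d}$. Then $\bar U+V$ solves it with data $\mathfrak d$ exactly when

$$
V=\mathcal T^\mu_{\bar U}\big(\mathfrak d-\bar{\mathfrak d}+\mathcal Q(V),\,0\big),\qquad\mathcal Q(\theta,\sigma)=(-2\sigma\theta,\ \kappa_2\sigma^2,\ 0,\ 0).\tag{2.11}
$$

By (2.2), $\mathcal Q:\mathbb U\to\mathbb D$ is a bounded quadratic map. For $\mathfrak d$ near $\bar{\mathfrak d}$, the contraction principle gives a solution with $\|V\|_{\mathbb U}\le C\|\mathfrak d-\bar{\mathfrak d}\|_{\mathbb D}$. Positivity of $1+2\sigma$ persists by (2.2). If $\bar U=0$, the neighborhood and the constant are independent of $\mu$.

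By the analytic implicit function theorem, $V$ is real analytic in $\mathfrak d$. Varying $\kappa_1$ and $\kappa_2$ in $L^\infty$, or in $W^{1,\infty}$ in case (K₂), only adds bounded polynomial terms to (2.11). So $V$ is analytic in these coefficients as well.

**Starting and extending a solution.** Let $T_0\ge0$. If $T_0>0$, suppose that $U$ solves (2.3) on $[0,T_0]$. Write

$$
\mathsf F(U)=F_0-2\sigma\theta,\qquad\mathsf N(U)=N_0+\kappa_1(\sigma+\mathrm I_tK\theta)+\kappa_2\sigma^2 .
$$

Extend these functions by reflection to $F\in\mathbb X$ and $N\in\mathbb Y$ on some $[0,T]$ with $T>T_0$. If $T_0=0$, take $F=0$ and $N=N_0(0)+\kappa_1\sigma_0+\kappa_2\sigma_0^2$.

Let $\bar U$ solve (2.7) with these sources, $a=1$, and $J=0$. By Proposition 1, $\bar U=U$ on $[0,T_0]$. After decreasing $T>T_0$, we have $1+2\bar\sigma>0$. Thus $\bar U$ solves (2.3) with $F_0+F_*$ and $N_0+N_*$ in place of $F_0$ and $N_0$, where

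$$
F_*=F-\mathsf F(\bar U),\qquad N_*=N-\mathsf N(\bar U).
$$

These residuals vanish on $(0,T_0)$, and $N_*(T_0)=0$.

Let $\chi_h(t)$ equal $1$ for $t\le T_0+h$ and $0$ for $t\ge T_0+2h$, and be affine in between. Then

$$
\|\chi_h'N_*\|_{\mathbb X}\le2\|\partial_tN_*\|_{L^r(T_0,T_0+2h;L^q)} .
$$

Hence $(\chi_hF_*,\chi_hN_*)\to0$ in $\mathbb X\times\mathbb Y$ as $h\to0$. For small $h$, the perturbation step gives a solution with sources $F_0+(1-\chi_h)F_*$ and $N_0+(1-\chi_h)N_*$. It solves the original problem on $[0,T_0+h]$.

**The maximal time.** Let $T^*$ be the supremum of the existence times. Suppose that $T^*<\infty$ and that $a=1+2\sigma$ extends to a positive continuous function on $[0,T^*]\times\overline\Omega$. Then $U$ solves (2.7) with this $a$, with $F=F_0$, and with $N=\mathsf N(U)$. Since $\sigma$ is bounded,

$$
\|\mathsf N(U)\|_{\mathbb Y,\omega}\le C(1+\|U\|_{\mathbb U,\omega})\quad\text{on }(0,T'),
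$$

uniformly in $T'<T^*$ and $\omega$. For large $\omega$, the last term is absorbed in (2.8). So $U$ is a solution on $[0,T^*]$ and can be extended, which is a contradiction.

Together with Lemma 1, these four steps prove our main result.

**Theorem 1 (Well-posedness).** *Assume (2.1), the assumptions on data, and one of (M), (K), (K₂).*

1. *There is a maximal $T^*\in(0,\infty]$ such that (1.1) has exactly one solution on $[0,T]$ for every $T<T^*$. If $T^*<\infty$, then on $[0,T^*)\times\Omega$ either $\inf(1+2\sigma)=0$ or $\sigma$ is not uniformly continuous.*
2. *For each $T$, the set of data with $T^*>T$ is open, and the solution is a real-analytic function on this set. This remains true if $B/A$, and in case (M) also $c_0^2\in L^\infty$, are counted among the data.*
3. *For each $T$, there are $\delta,C>0$, independent of $\mu\in[0,\mu_0]$, with the following property. If*
$$
\mathcal E:=\|\sigma_0\|_{X^s}+\|\boldsymbol u_0\|_q+\|\boldsymbol d_0\|_q+\|\boldsymbol f\|_{L^1(L^q)}\le\delta,
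$$
*with $W^{1,q}$ in place of $L^q$ in case (K₂), then $T^*>T$ and*
$$
\|\boldsymbol u\|_{X_{\boldsymbol u}}+\|\sigma\|_{X_\sigma}+\|P\|_{\mathbb X}\le C\mathcal E .
$$

**Remark 1 (Comparison with [6]).** Let $d\le3$, $y\ge2$, and $y>d-1$. Then (2.1) can be met with $q=6$ and $s=\min\{1,\frac{y+1}2-\frac d3\}$, and $H^{(y+1)/2}(\Omega)\subset X^s$. So the coefficients and the data $\sigma_0,\boldsymbol d_0$ of [6, Theorem 1] are admissible, with no smallness.

In [6], $\boldsymbol u_0$ and $\boldsymbol f$ take values in $H(\operatorname{div};\Omega)$ instead of $L^6$. If their normal traces vanish, we still have $G\in W^{1,1}(L^6)$. Our proof then applies, with $\boldsymbol u\in L^r(L^2)$, as soon as $F_0\in L^r(L^6)$. This holds trivially for constant $\rho_0$. For $\boldsymbol f=0$, it is also necessary for a solution in the class of [6]: there $\sigma_t,\theta\in L^2(L^6)$, so (2.3) forces the time-independent function $F_0$ into $L^6$.

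**Remark 2 ($T^*$ can be finite).** Let the coefficients be smooth and $\rho_0$ nonconstant. Choose a divergence-free $\boldsymbol v\in C_c^\infty(\Omega)^d$ with $\chi=\boldsymbol v\cdot\nabla\ln\rho_0\not\equiv0$. Since $\Pi\chi=0$, we have $\max\chi>0$. Put $\boldsymbol u=\boldsymbol v$, $\boldsymbol d=t\boldsymbol v$, and $\sigma=-t\chi$. Define $p$ by (pd) and set $\boldsymbol f=\nabla p$. Then $T^*=1/(2\max\chi)$. So smallness cannot be dropped from part 3.

## 3 The vanishing viscosity limit

The linear estimates are uniform in $\mu$. We can therefore construct the viscous solutions as perturbations of the inviscid one, without further assumptions.

Fix the data in case (M) or (K), and let $U^0=(\theta^0,\sigma^0)$ be the solution for $\mu=0$ on $[0,T]$. Then $U^0+V$ solves (2.3) with viscosity $\mu$ exactly when

$$
V=\mathcal T^\mu_{U^0}\big(\mathcal Q(V),-\theta^0\big).
$$

If $[\theta^0]_\mu$ is small, Proposition 2 and the contraction principle give a solution with $\|V\|_{\mathbb U}\le C[\theta^0]_\mu$.

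Let $\ell=\max\{2-y,0\}$. Lemma 3 gives $|\psi_2|\lesssim\min\{1,\mu|k|^\ell\}$. By (F1) and Lemma 2,

$$
[J]_\mu\lesssim\|J\|_{\mathbb X},\qquad[J]_\mu\lesssim\mu\|J\|_{L^r(X^\ell)} .
$$

By density, $[J]_\mu\to0$ for every $J\in\mathbb X$. With (2.4), we obtain the following result.

**Theorem 2 (Vanishing viscosity).** *Assume (M) or (K), and let the inviscid solution exist on $[0,T]$. For all small $\mu>0$, the viscous solution with the same data exists on $[0,T]$, and*

$$
\|\boldsymbol u^\mu-\boldsymbol u^0\|_{X_{\boldsymbol u}}+\|\sigma^\mu-\sigma^0\|_{X_\sigma}+\|P^\mu-P^0\|_{\mathbb X}\to0\qquad\text{as }\mu\searrow0 .
$$

*In particular, $\sigma^\mu\to\sigma^0$ uniformly. The convergence has rate $O(\mu)$ if $y\ge2$, or if $y<2$ and $\nabla\cdot\boldsymbol u^0\in L^r(X^{2-y})$.*

## 4 Global existence for constant background density

Let $\rho_0$ be constant, fix $\mu\ge0$, and assume (M). By Section 1.1, this includes case (K) with constant $c_0$ and $\alpha_0$. Now $K$, $F_0$, and $N_0$ vanish. For a small $\varepsilon>0$ to be chosen below, put

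$$
\delta=\|\sigma_0\|_{X^s}+\|\boldsymbol u_0\|_q+\|e^{\varepsilon t}\boldsymbol f\|_{L^1(0,\infty;L^q)} .\tag{4.1}
$$

Consider a solution on $[0,T]$, $T\ge1$, with $|\sigma|\le\delta_1\le\frac14$. The constants below do not depend on $T$.

**An equation for $\theta$.** Let $N=c_0^2(\sigma+\frac B{2A}\sigma^2)$. By (ma),

$$
\sigma_t=-\theta+F,\qquad N_t=-c_0^2\theta+\widetilde F,\qquad|F|+|\widetilde F|\lesssim\delta_1|\theta| .
$$

Put $W_0=2\alpha_0(\tau\lambda k^y+\eta k^{y+1})$ and $W=\lambda^2+\mu\rho_0^{-1}\lambda k^2+W_0$. Applying $\operatorname{Op}(\lambda^2/W)$ to the second equation in (2.3) gives

$$
\theta+\operatorname{Op}\Big(\frac{k^2}W\Big)\Pi^\perp c_0^2\theta=\operatorname{Op}\Big(\frac{W_0}W\Big)\Pi^\perp F+\operatorname{Op}\Big(\frac{k^2}W\Big)\Pi^\perp\widetilde F+Z .\tag{4.2}
$$

Here $Z$ has the Laplace transform

$$
W^{-1}\big[2\alpha_0\eta k^{y+1}\Pi^\perp\sigma_0+k^2\Pi^\perp N(0)+\lambda k\big(G(0)+\widehat{G_t}\big)\big].
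$$

By Lemma 3, $|W|\gtrsim|\lambda|^2+|\lambda||k|^y+|k|^{y+1}$. Since $|k|>k_0$, the same lower bound holds for $W(\lambda-\varepsilon_0,k)$ if $\varepsilon_0>0$ is small. Thus the shifted symbols in (4.2) are bounded, and those in $Z$ obey bounds as in (2.6). For $\varepsilon<\varepsilon_0$, (F1) and (F2) bound the right-hand side of (4.2), in the norm $\|e^{\varepsilon t}\cdot\|_{\mathbb X}$, by

$$
C\delta+C\delta_1\|e^{\varepsilon t}\theta\|_{\mathbb X}.
$$

**Inverting the left-hand side.** We use the Paley–Wiener argument for Volterra equations; cf. [10]. The operator $\mathcal K(\lambda)=(k^2/W)(\lambda,D)\,\Pi^\perp c_0^2$ is holomorphic on $\Sigma-\varepsilon_0$ and has norm $O((1+|\lambda|)^{-\gamma})$. It maps $L^q$ into $X^{y-1}$, so it is compact on $L^q$.

Suppose that $v+\mathcal K(\lambda)v=0$ with $v\ne0$. Then $\Pi v=0$ and $v\in X^{y-1}$. Applying $\Lambda^{-2}W(\lambda,D)$ and pairing with $v$ in $L^2$ yields

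$$
\begin{aligned}
\lambda^2\|\Lambda^{-1}v\|_2^2&+\lambda\Big(\frac\mu{\rho_0}\|v\|_2^2+2\alpha_0\tau\|\Lambda^{\frac y2-1}v\|_2^2\Big)\\
&+2\alpha_0\eta\|\Lambda^{\frac{y-1}2}v\|_2^2+\|c_0v\|_2^2=0 .
\end{aligned}
$$

This quadratic has positive coefficients, so $\operatorname{Re}\lambda<0$. By the Fredholm alternative, $I+\mathcal K(\lambda)$ is invertible for $\operatorname{Re}\lambda\ge0$. It is also invertible for large $|\lambda|$.

After decreasing $\phi$ and $\varepsilon$, we therefore have $(I+\mathcal K)^{-1}-I=O((1+|\lambda|)^{-\gamma})$ on $\Sigma-2\varepsilon$. By (F2), the corresponding kernel is $O(t^{\gamma-1}e^{-2\varepsilon t})$. For a sufficiently small fixed $\delta_1$, we conclude that

$$
\|e^{\varepsilon t}\theta\|_{\mathbb X}+\|e^{\varepsilon t}\sigma_t\|_{\mathbb X}\le C\delta .\tag{4.3}
$$

**A uniform bound on $\sigma$.** By (4.1) and (4.3), the functions $\sigma(t)$, $N(t)$, and $G(t)$ are $O(\delta)$ in $L^q$, uniformly in $t$. So the functions $E_4\sigma_t$, $D\Xi$, and $Y$ in (2.10) are $O(\delta)$ in $L^r(L^q)$ on each unit time interval.

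The three symbols in (2.10) remain bounded after a small shift $\lambda\mapsto\lambda-\varepsilon$. Thus an input supported in $(j,j+1)$ contributes $O(e^{-\varepsilon(i-j)}\delta)$ on $(i,i+1)$ for $i\ge j$, and nothing for $i<j$. Summing over $j$, we find that $\sigma$ is $O(\delta)$ in $X_\sigma$ on each unit interval. By (2.2),

$$
\sup_{t\le T}\|\sigma(t)\|_{X^{s_0}}\le C\delta .\tag{4.4}
$$

For small $\delta$, Theorem 1(3) gives $|\sigma|<\delta_1$ on $[0,1]$, and (4.4) improves $|\sigma|\le\delta_1$ to $|\sigma|\le\delta_1/2$. By continuity, the bounds hold up to $T^*$. If $T^*$ were finite, $\sigma$ would lie in $X_\sigma$ on $(0,T^*)$, contradicting Theorem 1(1).

Finally, (4.3) shows that $\sigma(t)$ converges exponentially fast in $L^q$. Interpolation with (4.4) gives exponential convergence in $C(\overline\Omega)$. We have proved the following.

**Theorem 3 (Global existence).** *Let $\rho_0$ be constant and $\mu\ge0$. Assume (M), or (K) with constant $c_0$ and $\alpha_0$. There are $\varepsilon,\delta_0>0$ such that $\delta\le\delta_0$ in (4.1) implies $T^*=\infty$. In that case, (4.3) and (4.4) hold with $T=\infty$, and $\sigma(t)$ converges in $C(\overline\Omega)$ at an exponential rate.*

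## 5 Nonexistence for the k-Wave system when $2<y<3$

We now take (1.2) with $2<y<3$ and $\mu=0$. Let $\rho_0,c_0,\alpha_0$ be positive constants, let $B/A\in L^\infty$, and let $\boldsymbol u_0=\boldsymbol f=0$. Then $n=-c_*m$, where $c_*=c_0\tan(\pi y/2)>0$. We read (pd) as in case (M), with $\eta<0$. Lemma 1 does not use the sign of $\eta$ and gives

$$
\sigma_t+(1+2\sigma)\theta=0,\qquad\theta=m\Lambda^y(\sigma-\sigma_0-c_*\Lambda\mathrm I_t\sigma)+\Lambda^2\mathrm I_tN,\tag{5.1}
$$

with $N=c_0^2(\sigma+\frac B{2A}\sigma^2)$.

We allow a larger class than that of Definition 1. For $M\in\mathbb N$, let $\mathcal Z_M$ be the set of $\sigma_0$ for which (5.1) has a solution on $[0,1/M]$ with

$$
\sigma(0)=\sigma_0,\qquad M^{-1}\le1+2\sigma\le M,\qquad\|\theta\|_{L^1(L^2)}\le M .
$$

The second equation in (5.1) is tested with Neumann eigenfunctions. Let $\Pi_{>k}$ be the spectral projection of $\Lambda$ in $L^2$ associated with $(k,\infty)$.

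**Proposition 3.** *For each $M$, there are $C$ and $\omega_0$ such that every difference $\varphi$ of two elements of $\mathcal Z_M$ satisfies*

$$
\|\Pi_{>\omega/c_*}\varphi\|_2\le\tfrac12\|\varphi\|_2+Ce^{-\omega/(2M)}\qquad\text{for all }\omega\ge\omega_0 .\tag{5.2}
$$

*Proof.* For each of the two solutions, put $v=\frac12\ln(1+2\sigma)$, so that $v_t=-\theta$. From now on, $\sigma,v,\theta,N$ denote the differences of the respective quantities. Then $\sigma(0)=\varphi$ and, pointwise,

$$
\sigma v\ge M^{-1}\sigma^2,\qquad|v|+|N|\le C|\sigma|\le C .
$$

Choose $T\in[\frac1{2M},\frac1M]$ at which (5.1) holds and $\|\theta(T)\|_2\le4M^2$. Let $(\cdot,\cdot)_*$ and $\|\cdot\|_*$ be the inner product and norm of $L^2((0,T)\times\Omega)$ with weight $e^{-2\omega t}$. Put $\varepsilon_\omega=\omega^{1-y/2}$, so that $\omega^{-1/2}\le\varepsilon_\omega\to0$.

By (5.1), the function $\xi=\Pi^\perp\sigma-m^{-1}\Lambda^{-y}\theta$ satisfies

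$$
\xi_t=c_*\Lambda\sigma-m^{-1}\Lambda^{2-y}N,\qquad\xi(0)=\Pi^\perp\varphi .\tag{5.3}
$$

**Estimate of $\sigma$ in terms of $\xi$.** Since $\theta=-v_t$, integration by parts in time gives

$$
(\Lambda^{-y}\theta,v)_*\le\tfrac12\|\Lambda^{-y/2}v(0)\|_2^2\le C\|\varphi\|_2^2 .
$$

Also, $\Pi v$ is constant in time because $\Pi\theta=0$. Therefore

$$
M^{-1}\|\sigma\|_*^2\le(\sigma,v)_*\le(\xi,v)_*+C\|\varphi\|_2^2+C\|\sigma\|_*\|\varphi\|_2 ,
$$

and so

$$
\|\sigma\|_*\le C\big(\|\xi\|_*+\|\varphi\|_2\big).\tag{5.4}
$$

**Low frequencies.** The operator $\mathrm I_t$ has norm at most $1/\omega$, and $\Lambda^{2-y}$ is bounded. Integrating (5.3) gives

$$
\|(I-\Pi_{>\sqrt\omega})\xi\|_*\le C\|\varphi\|_2+C\omega^{-1/2}\|\sigma\|_* .
$$

**High frequencies.** Put $\zeta=\Pi_{>\sqrt\omega}\big(\xi+c_*m^{-1}\Lambda^{1-y}v\big)$. Then (5.3) becomes

$$
\zeta_t=c_*\Lambda\zeta+R,\qquad R=-m^{-1}\Pi_{>\sqrt\omega}\Lambda^{2-y}(c_*^2v+N).
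$$

We have $\|R\|_*\le C\varepsilon_\omega\|\sigma\|_*$, $\|\zeta(0)\|_2\le C\|\varphi\|_2$, and $\|\zeta(T)\|_2\le C$.

We integrate the modes with $c_*k\le\omega$ forward from $0$, and those with $c_*k>\omega$ backward from $T$. After multiplication by $e^{-\omega t}$, both propagators are contractions. For $0\le t\le T$, we obtain

$$
\begin{aligned}
e^{-\omega t}\|(I-\Pi_{>\omega/c_*})\zeta(t)\|_2&\le C\|\varphi\|_2+C\varepsilon_\omega\|\sigma\|_*,\\
e^{-\omega t}\|\Pi_{>\omega/c_*}\zeta(t)\|_2&\le Ce^{-\omega T}+C\varepsilon_\omega\|\sigma\|_* .
\end{aligned}\tag{5.5}
$$

**Combining the bounds.** Since $\|\zeta-\Pi_{>\sqrt\omega}\xi\|_*\le C\varepsilon_\omega\|\sigma\|_*$, we have shown that

$$
\|\xi\|_*\le C\big(\|\varphi\|_2+e^{-\omega T}+\varepsilon_\omega\|\sigma\|_*\big).
$$

For large $\omega$, (5.4) gives $\|\sigma\|_*\le C(\|\varphi\|_2+e^{-\omega T})$. We insert this into the second line of (5.5) at $t=0$. Since $\|\Pi_{>\omega/c_*}(\zeta(0)-\varphi)\|_2\le C\omega^{1-y}\|\varphi\|_2$, estimate (5.2) follows. ∎

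Let $\mathcal D=\bigcap_j\operatorname{dom}(\Lambda^j)$. This is the Fréchet space of smooth functions on $\overline\Omega$ with $\partial_\nu\Delta^j\sigma_0=0$ for all $j\ge0$. Inequality (5.2) extends to differences of elements of the closure of $\mathcal Z_M\cap\mathcal D$ in $\mathcal D$.

Suppose that this closure has an interior point. Let $\varphi_j$ be normalized eigenfunctions of $\Lambda$ with eigenvalues $k_j\to\infty$. Since $e^{-\sqrt{k_j}}\varphi_j\to0$ in $\mathcal D$, estimate (5.2) applies to $\varphi=e^{-\sqrt{k_j}}\varphi_j$ for large $j$. With $\omega=c_*k_j/2$, it reads

$$
\tfrac12e^{-\sqrt{k_j}}\le Ce^{-c_*k_j/(4M)},
$$

which is false for large $j$. Hence each $\mathcal Z_M\cap\mathcal D$ is nowhere dense. Baire's theorem gives the final result.

**Theorem 4 (Nonexistence).** *Consider (1.1), (1.2) with $2<y<3$, $\mu=0$, positive constants $\rho_0,c_0,\alpha_0$, any $B/A\in L^\infty$, and $\boldsymbol u_0=\boldsymbol f=0$. The set of $\sigma_0\in\mathcal D$ for which a solution exists on some time interval is meagre in $\mathcal D$. In particular, there are initial densities, arbitrarily small in $C^\infty(\overline\Omega)$, for which no solution exists on any interval.*

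By Theorems 1 and 4, within the range $1<y<3$ the k-Wave system is well-posed precisely for $y\le2$.

## Appendix

This appendix proves Lemma 4 and the compactness statement used in Lemma 2.

Choose $k_1>k_0$ below the spectrum of $D$, and let $\Gamma$ be the boundary of $k_1^2+\{|\arg z|<\phi\}$. For $z\in\Gamma$, the resolvent $R_z=(z-D^2)^{-1}$ satisfies $\|D^\ell R_z\|\lesssim|z|^{\ell/2-1}$ for $0\le\ell\le2$. For Lipschitz $b$ and $v\in X^1$, we have in $X^{-1}$

$$
[D^2,b]v=-\operatorname{div}(v\nabla b)-\nabla b\cdot\nabla v+[\Pi,b]v .
$$

The first term is bounded from $L^q$ to $X^{-1}$, and the others from $X^1$ to $L^q$. Since $[R_z,b]=R_z[D^2,b]R_z$, it follows that

$$
\|D^\ell[R_z,b]\|\lesssim\|D^{\ell+1}R_z\|\|R_z\|+\|D^\ell R_z\|\|DR_z\|\lesssim|z|^{(\ell-3)/2},\qquad\ell=0,1 .\tag{A.1}
$$

**Compactness of $D^\ell bD^{-\ell}-b$.** Let $0<\ell<1$. By (A.1), the integral

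$$
D[D^{-\ell},b]=\frac1{2\pi i}\int_\Gamma z^{-\ell/2}D[R_z,b]\,dz
$$

converges in operator norm. Hence $D^\ell bD^{-\ell}-b=-D^{\ell-1}\,D[D^{-\ell},b]$ is compact. The case $-1<\ell<0$ follows by duality.

**Proof of Lemma 4.** *Part 1.* By (F1), the functions $b$ with negligible commutator form a closed subalgebra of $C([0,T]\times\overline\Omega)$ containing the constants. By the Weierstrass theorem, it suffices to treat $b=t$ and $b=x_j$.

The commutator with $t$ has the symbol $\partial_\lambda\psi$. By Cauchy's estimate, this is $O(|\lambda|^{-1})$ on a smaller sector. For $b=x_j$, the Dunford formula gives

$$
[\psi(\lambda,D),b]=\frac1{2\pi i}\int_\Gamma\big(\psi(\lambda,\sqrt z)-\psi_\infty\big)[R_z,b]\,dz .
$$

To justify this, multiply $\psi-\psi_\infty$ by $(1+hz)^{-1}$ and let $h\searrow0$. By (A.1), the integral has norm at most

$$
C|\lambda|^{-\epsilon}\int_\Gamma|z|^{1/4-3/2}\,|dz|\lesssim|\lambda|^{-\epsilon}.
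$$

In both cases, (F2) shows that the commutator is negligible.

*Part 2.* If $\psi_\infty=0$, then $|\psi/k|\lesssim|\lambda|^{-\epsilon}$. So $\operatorname{Op}(\psi)D^{-1}$ is negligible by (F2). Hence so is

$$
\operatorname{Op}(\psi)e^{-hD}R=\operatorname{Op}(\psi)D^{-1}\big(De^{-hD}R\big)
$$

for every $h>0$. Since $R$ is compact, $e^{-hD}R\to R$ in operator norm as $h\to0$. The claim follows from (F1). ∎

## References

1. S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, *Comm. Pure Appl. Math.* 20 (1967), 207–229.
2. H. Amann, *Linear and Quasilinear Parabolic Problems, Vol. I*, Birkhäuser, 1995.
3. W. Arendt, C. Batty, M. Hieber, F. Neubrander, *Vector-valued Laplace Transforms and Cauchy Problems*, 2nd ed., Birkhäuser, 2011.
4. S. Chen, R. Triggiani, Proof of extensions of two conjectures on structural damping for elastic systems, *Pacific J. Math.* 136 (1989), 15–55.
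5. R. Coifman, Y. Meyer, *Au delà des opérateurs pseudo-différentiels*, Astérisque 57, 1978.
6. B. Cox, B. Kaltenbacher, V. Nikolić, F. Lucka, Existence of solutions to k-Wave models of nonlinear ultrasound propagation in biological tissue, *Stud. Appl. Math.* (2024), doi:10.1111/sapm.12771; arXiv:2405.20894.
7. R. Denk, G. Dore, M. Hieber, J. Prüss, A. Venni, New thoughts on old results of R. T. Seeley, *Math. Ann.* 328 (2004), 545–583.
8. R. Denk, M. Kaip, *General Parabolic Mixed Order Systems in $L_p$ and Applications*, Birkhäuser, 2013.
9. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
10. G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
11. R. S. Hamilton, Three-manifolds with positive Ricci curvature, *J. Differential Geom.* 17 (1982), 255–306.
12. B. Kaltenbacher, I. Lasiecka, Global existence and exponential decay rates for the Westervelt equation, *Discrete Contin. Dyn. Syst. Ser. S* 2 (2009), 503–523.
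13. B. Kaltenbacher, P. Lehner, A first order in time wave equation modeling nonlinear acoustics, arXiv:2404.11250.
14. N. J. Kalton, L. Weis, The $H^\infty$-calculus and sums of closed operators, *Math. Ann.* 321 (2001), 319–345.
15. R. Kowar, On the nonlocality of the state and wave equation of Treeby and Cox, arXiv:1402.1081.
16. F. Lancien, G. Lancien, C. Le Merdy, A joint functional calculus for sectorial operators with commuting resolvents, *Proc. London Math. Soc.* 77 (1998), 387–414.
17. P. Lehner, M. Meliani, Well-posedness of a first-order formulation for fractionally damped nonlinear acoustics, arXiv:2606.00899.
18. L. Li, Y. Zhang, An inverse problem for the fractionally damped wave equation, arXiv:2307.16065.
19. S. Meyer, M. Wilke, Optimal regularity and long-time behavior of solutions for the Westervelt equation, *Appl. Math. Optim.* 64 (2011), 257–271.
20. R. Seeley, Interpolation in $L^p$ with boundary conditions, *Studia Math.* 44 (1972), 47–60.
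21. B. E. Treeby, B. T. Cox, Modeling power law absorption and dispersion for acoustic propagation using the fractional Laplacian, *J. Acoust. Soc. Am.* 127 (2010), 2741–2748.
22. B. E. Treeby, J. Jaros, A. P. Rendell, B. T. Cox, Modeling nonlinear ultrasound propagation in heterogeneous media with power law absorption using a k-space pseudospectral method, *J. Acoust. Soc. Am.* 131 (2012), 4324–4336.
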